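\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Histograms and Graph Algorithms\\ for Streams with Arbitrary Expirations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study data streams in which every item arrives with its own expiration time, one of $U$ possible values. The sliding-window model is the special case where items expire in order of arrival, and its histogram frameworks depend on that order. We determine what they can achieve without it. The smooth-histogram theorem of Braverman and Ostrovsky extends: for every order-invariant function with polynomial smoothness, an insertion-only approximation scheme can be converted, as a black box, with polylogarithmic overhead. The factor-$2$ theorem of Krauthgamer and Reitblat for subadditive functions does not extend, and we find its exact replacement. For every integer $D$, a space overhead of about $U^{1/D}$ suffices to lose only a factor $D+\eps$, and space $\Omega(U^{1/D}/D^2)$ may be needed to lose less than $D+1$. With polylogarithmic space the loss is $\Theta(\log U/\log\log U)$, already for interval selection.

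We then show that maximum-weight matching avoids this loss altogether. For polynomially bounded weights and times, we give a deterministic $(2+\eps)$-approximation under arbitrary expirations using $n\cdot 2^{O((\log\log n)^2/\eps)}$ bits. This is the ratio achieved in insertion-only streams, whereas any constant ratio requires $\Omega(n^2)$ bits when deletions are not announced in advance.
\end{abstract}

\section{Introduction}

Many data sets arrive as a stream that is too long to store. A streaming algorithm reads it once, keeps a small summary, and uses the summary to approximate a function $f$ of the data. The best understood setting is the \emph{insertion-only} model, where an item remains relevant forever. In practice, items often become obsolete, and it is natural to ask when an insertion-only algorithm can be adapted to forget them.

In the \emph{sliding-window} model of Datar, Gionis, Indyk and Motwani \cite{DGIM02}, only the last $w$ items are active. Two general theorems address the question there. Braverman and Ostrovsky \cite{BO07} showed that for \emph{smooth} functions, an insertion-only algorithm can be converted with essentially no loss in accuracy. Krauthgamer and Reitblat \cite{KR22} showed that for \emph{subadditive} functions, a much larger class that includes many graph parameters, a $(1+\eps)$-approximation can be converted into a $(2+O(\eps))$-approximation. Both theorems use the fact that the active items form a suffix of the stream. An instance of the insertion-only algorithm that is started at the right moment therefore sees exactly these items.

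This fails if items have different lifetimes, or if they are delivered out of order. The \emph{expiration} model of Blank et al.\ \cite{BCH25} lets each item carry its own expiration time. Equivalently, it is a stream with deletions in which the time of each deletion is announced at insertion. Closely related models were studied earlier as asynchronous sliding windows \cite{TXB06,BT07,CKT08} and as correlated aggregates \cite{GKS01,TW15}. These works give algorithms for counting, sampling, quantiles, frequency moments, diameter and $k$-center. The closest general result is due to Tirthapura and Woodruff \cite{TW15}, and requires a superadditive function and a mergeable sketch. To our knowledge, neither of the two theorems above had an analogue for arbitrary expirations.

In a \emph{graph stream} the items are edges on $n$ vertices, and the central problem is maximum matching. With insertions only, ratio $2+\eps$ is achievable in $n\polylog n$ space even with weights \cite{PS19,GW19}, and no ratio below $2$ is \cite{AJX26}. With unannounced deletions, every constant ratio requires $\Omega(n^2)$ bits \cite{DK20}. For sliding windows, Crouch, McGregor and Stubbs \cite{CMS13} obtained ratio $3+\eps$ in $n\polylog n$ space. Alexandru, Dvo\v{r}\'ak, Konrad and Naidu \cite{ADKN23} extended this to weighted graphs, and also obtained $2+\eps$ in $\widetilde O(\sqrt{nw})$ space. We are not aware of an earlier constant-factor algorithm for arbitrary expirations that uses $n^{1+o(1)}$ space.

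\subsection{Basic Terminology}

\begin{defn}
An \emph{expiration stream} is a sequence of at most $N$ pairs $(x_i,\tau_i)$, where $x_i$ is an item and $\tau_i\in\{0,\dots,U-1\}$ is its \emph{label}. For a \emph{threshold} $t$, the \emph{active multiset} $W_t$ consists of the items received so far whose label is at least $t$. A query specifies $t$ and asks about $W_t$. For a stream of edges we write $G_t$ instead of $W_t$.
\end{defn}

The label is the expiration time, and normally $t$ is the current time. Our algorithms answer queries for every $t$, and our lower bounds hold even for the current time. The stream is fixed before the algorithm tosses its coins, and space is measured in bits.

\begin{defn}\label{def:functions}
All our functions $f$ are defined on multisets, so they ignore the order of arrival. We write $X+Y$ for the union with multiplicities. We assume that $f(\emptyset)=0$, that $f$ takes values in $\{0\}\cup[1,M]$, and that it is \emph{monotone}, i.e., $X\subseteq Y$ implies $f(X)\le f(Y)$. It is \emph{subadditive} if $f(X+Y)\le f(X)+f(Y)$ for all $X,Y$.
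\end{defn}

We take $N,M,U\ge4$. An algorithm \emph{$C$-approximates} $f$ if its output lies between $f$ and $Cf$, with probability at least $2/3$ unless stated otherwise. For a weighted graph $G$, we denote by $\mu(G)$ the maximum weight of a matching, and by $G-S$ the graph obtained by deleting the vertices in $S$. Parallel edges are allowed.

\subsection{Our Contribution}

\paragraph{Smooth Functions}
A function is smooth if two nested multisets with close values keep close values when the same items are added to both (Definition~\ref{def:smooth}). For these functions the order of expiration does not matter.

\begin{thm}[Informal version of Theorem \ref{thm:smooth}]
Let $f$ be smooth with polynomially related parameters. An insertion-only approximation scheme for $f$, run with accuracy $(\eps/\log U)^{O(1)}$, yields a $(1+\eps)$-approximation under arbitrary expirations. The space grows by a factor $\poly(\eps^{-1},\log(NMU))$.
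\end{thm}

The conversion only copies instances of the given algorithm and inserts items into them. It applies, for example, to estimating any monotone submodular function.

\paragraph{Subadditive Functions}
Here the order of expiration does matter, and we determine its effect exactly.

\begin{thm}[Informal version of Theorems \ref{thm:sub} and \ref{thm:lower}]
Let $D\ge1$ be an integer. An insertion-only $C$-approximation of a subadditive function yields a $(1+\eps)DC$-approximation under arbitrary expirations, with space overhead $U^{1/D}\poly(\eps^{-1},\log(CNMU))$. Conversely, some subadditive function can be computed exactly in $O(\log^3U)$ bits on insertion-only streams, but needs $\Omega(U^{1/D}/D^2)$ bits under expirations for any ratio below $D+1$.
\end{thm}

The lower bound also holds for a natural problem, the maximum number of disjoint intervals among the active ones (Corollary~\ref{cor:intervals}). Table~\ref{tab:general} compares the three models.

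\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Function & Insertion-only & Sliding-window & Arbitrary expirations\\
\hline\hline
smooth & $1+\eps$ (assumed) & $1+\eps$ \cite{BO07} & $1+\eps$\\
subadditive & $1+\eps$ (assumed) & $2+\eps$ \cite{KR22} & $\Theta(\log U/\log\log U)$\\
interval selection & $2+\eps$ \cite{CP17} & $O(1)$ \cite{KR22} & $\Theta(\log U/\log\log U)$\\
\hline
\end{tabular}
\caption{Approximation ratios with polylogarithmic space overhead. The last column is new. The second row is for the worst function in the class.}
\label{tab:general}
\end{table}

\paragraph{Graph Streams}
Maximum matching is subadditive and not smooth \cite{CMS13,KR22}, so the general theorems give only a nearly logarithmic ratio in $n\polylog n$ space. Our main algorithmic result is that in slightly more space, expirations cost nothing in the ratio.

\begin{thm}[Informal version of Theorem \ref{thm:matching}]
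If weights and labels are at most $\poly(n)$, then maximum-weight matching has a deterministic $(2+\eps)$-approximation under arbitrary expirations that uses $n\cdot2^{O((\log\log n)^2/\eps)}$ bits.
\end{thm}

The same algorithm gives a $(3+\eps)$-approximation of minimum vertex-cover, and a $(2+\eps)$-approximation in bipartite graphs (Theorem~\ref{thm:vc}). For sliding windows, ratios $4+\eps$ and $3+\eps$ appear in \cite{KR22} and \cite{Sub21}. Our space bound is $n(\log n)^{O(\log\log n)}$ for fixed $\eps$. We do not know whether it can be reduced to $n\polylog n$, even for a larger constant ratio.

The proof has two main ingredients. The first is an interpolation lemma for the vertex potentials of the local-ratio algorithm \cite{BE85,PS19,GW19}. In a long chain of nested graphs, some average of potentials of the larger graphs is close to an average of potentials of the smaller ones. The two averages together certify a good matching for every graph in between. This is a quantitative form of a phenomenon that James used to characterize super-reflexive spaces \cite{Jam72}, and we derive it from the boundedness of the discrete Hilbert transform.

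Interpolating with error $\eta$ needs a chain of length $2^{O(1/\eta)}$, so we cannot afford an error at each of the $\log U$ levels of a binary tree. The second ingredient is a recursion on the labels in the style of van Emde Boas \cite{vEB77}. It subjects each increase of the potentials to only $O(\log\log U)$ interpolations.

\section{Expiration Algorithm for Smooth Functions}\label{sec:smooth}

For functions of multisets, the smoothness of \cite{BO07} takes the following form.

\begin{defn}\label{def:smooth}
For $0<\beta\le\alpha<1$, a function $f$ is \emph{$(\alpha,\beta)$-smooth} if for all $X\subseteq Y$ and all $Z$,
\[
f(X)\ge(1-\beta)f(Y)\quad\Longrightarrow\quad f(X+Z)\ge(1-\alpha)f(Y+Z).
\]
\end{defn}

\begin{rem}\label{rem:examples}
There are two standard families. A submodular function is $(\alpha,\alpha)$-smooth, because $f(Y+Z)-f(X+Z)\le f(Y)-f(X)$. If $f$ is subadditive and $f^p$ is superadditive for some $p\ge1$, then $f$ is $(\alpha,\alpha^p/p)$-smooth. Indeed, the hypothesis gives $f(Y-X)^p\le f(Y)^p-f(X)^p\le\alpha^pf(Y)^p$, and $f(Y+Z)\le f(X+Z)+f(Y-X)$. The second family contains the $\ell_p$-norms \cite{BO07} and, for $p\ge2$, the Schatten $p$-norms of a stream of rows \cite{KS21}.
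\end{rem}

\begin{thm}\label{thm:smooth}
Let $\eps,\delta\in(0,\frac12)$ and $L=\lceil\log_2U\rceil$, and let $f$ be $(\frac{\eps}{2L},\beta)$-smooth. Suppose an insertion-only algorithm $\Lambda$ estimates $f$ within factor $1\pm\beta/10$ with probability $2/3$ using $s$ bits. Then there is an algorithm for expiration streams that uses
\[
O\big(\beta^{-1}L\log M\cdot s\cdot(L\log N+\log\delta^{-1})\big)
\]
bits and, with probability at least $1-\delta$, estimates $f(W_t)$ within factor $1\pm\eps$ for all $t$ at all times. If $\Lambda$ is deterministic then so is the new algorithm, and it uses $O(\beta^{-1}L\log M\cdot(s+L))$ bits.
\end{thm}

The proof is in Appendix~\ref{app:smooth}. The algorithm keeps a partial binary tree over the labels. Each node has two instances of $\Lambda$, one that accepts the labels in its interval and one that rejects them, and it has children only while the two disagree. Both children start from a copy of the rejecting instance. This makes the instances of disjoint nodes exactly nested, so few nodes can disagree at once.

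\begin{cor}
Let $f$ belong to one of the families in Remark~\ref{rem:examples}, with $p$ fixed. If $f$ can be $(1+\gamma)$-approximated on insertion-only streams in $s_0\poly(\gamma^{-1})$ bits for every $\gamma$, then it can be $(1+\eps)$-approximated under arbitrary expirations in $s_0\poly(\eps^{-1},\log(NMU))$ bits.
\end{cor}

One example is the volume of a union of objects that are accessed through oracles. It is submodular, an insertion-only algorithm is given in \cite{MVC21}, and the sliding-window case was solved recently in \cite{BBCW26}.

\section{Subadditive Functions}

\subsection{A General Algorithm}

\begin{thm}\label{thm:sub}
Let $f$ be subadditive, let $\Lambda$ be an insertion-only algorithm that $C$-approximates $f$, let $1\le D\le\log_2U$ be an integer, and let $\eps\in(0,1)$. Then $f$ can be $(1+\eps)DC$-approximated under arbitrary expirations by running $O(\eps^{-1}DU^{1/D}\log(CM))$ instances of $\Lambda$ at a time, with $O(\log U)$ additional bits for each. If $\Lambda$ is randomized, its failure probability is first reduced to $1/\poly(N,U,\eps^{-1},\log(CM))$.
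\end{thm}

\begin{proof}
Let $k=\lceil U^{1/D}\rceil$ and pad the range of labels to size $k^D$. Fix $\lambda\ge0$. A \emph{tester} for an interval of $k^d$ thresholds splits it into $k$ equal cells. For each cell, with left endpoint $a$, it runs an instance of $\Lambda$ on the items of label at least $a$ that arrive from the tester's start onwards. We call $a$ the threshold of this instance. The cell and its instance become \emph{marked}, permanently, when the estimate exceeds $\lambda$.

If $d>1$, the tester keeps one child tester, for its rightmost marked cell. When this cell changes, the old child is discarded, and a new one starts with the current item. Thus the child has received the item that caused its cell to be marked, and all later items. We run a tester for the whole range, which takes at most $Dk$ instances in total.

Assume that all estimates are correct. Call $t$ \emph{flagged} if some existing marked instance has threshold at least $t$. That instance has received only items of $W_t$, so in this case $f(W_t)>\lambda/C$.

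Suppose $t$ is not flagged. We show by induction on $d$ that for a tester whose $k^d$ thresholds include $t$, the items of $W_t$ that arrived since its start have value at most $d\lambda$. If the cell of $t$ is unmarked, the value is at most $\lambda$ by monotonicity. Otherwise $t$ is not the left endpoint of its cell, so $d>1$. No cell further right is marked, so the child belongs to the cell of $t$. The relevant items that precede the child have value at most $\lambda$, and the others have value at most $(d-1)\lambda$ by induction. Subadditivity completes the step. Hence $f(W_t)\le D\lambda$.

Run this in parallel for $\lambda=0$ and for the powers $1,1+\eps,(1+\eps)^2,\dots$, up to the first one that is at least $CM$. For the last value nothing is flagged. On query $t$, report $D\lambda$ for the least $\lambda$ for which $t$ is not flagged. This is at least $f(W_t)$. If $\lambda>0$, the preceding value is flagged, which gives $f(W_t)\ge\lambda/((1+\eps)C)$. (For $\lambda=1$, use that a nonzero value of $f$ is at least $1$.)

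The input of an instance is determined before its coins are tossed. For each $\lambda$, at most $O(NDk)$ instances are ever started, and each is evaluated at most $N$ times. A union bound handles randomized $\Lambda$.
\end{proof}

\subsection{A Tight Example}

We use the \textsc{Chain} problem of Cormode, Dark and Konrad \cite{CDK19}, with all earlier indices given to each player. Let $z\in\{0,1\}$. Independently for $i=1,\dots,D$, choose $t_i\in\{0,\dots,b-1\}$ uniformly, and choose $X_i\in\{0,1\}^b$ uniformly subject to $X_i[t_i]=z$. Player $i\le D$ knows $X_i$ and $t_1,\dots,t_{i-1}$, and sends $s$ bits to player $i+1$. Player $D+1$ knows $t_1,\dots,t_D$ and must output $z$. We include the standard proof of the bound we need.

\begin{lem}\label{lem:chain}
If the last player is correct with probability at least $2/3$ for each $z$, then $s\ge b/(18D^2)$.
\end{lem}

\begin{proof}
By averaging we may fix the coins so that the last player's views for $z=0$ and $z=1$ are at total variation distance at least $1/3$. Change the bits $X_i[t_i]$ from $0$ to $1$ one at a time. For the $i$-th change, condition on $t_1,\dots,t_{i-1}$ and on the message received by player $i$. These are independent of $(X_i,t_i)$, and the outgoing message is now a function $m(X_i)$.

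For uniform $X\in\{0,1\}^b$, let $d_r$ be the distance between the laws of $m(X)$ given $X[r]=0$ and given $X[r]=1$. By Pinsker's inequality and the independence of the bits,
\[
\sum_r d_r^2/2\le\sum_r I(m(X);X[r])\le H(m(X))\le s .
\]
The change therefore moves the law of $(m(X_i),t_i)$ by $\frac1b\sum_rd_r\le\sqrt{2s/b}$. The rest of the protocol processes this pair in the same way before and after the change. Thus $1/3\le D\sqrt{2s/b}$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $1\le D\le\log_2U$ be an integer and let $b=\lfloor U^{1/D}\rfloor$. There is a monotone subadditive function $f$, with values in $\{0,\dots,D+1\}$, that a deterministic insertion-only algorithm computes exactly in $O(D^3\log b)$ bits. Every randomized algorithm that approximates $f$ within a factor less than $D+1$ on expiration streams of length $Db+1$ uses at least $b/(18D^2)$ bits.
\end{thm}

\begin{proof}
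An item is a pair $(q,y)$, where $q$ is a string of length at most $D$ over $\{1,\dots,2b\}$, and $y\in\{1,\dots,2b\}$. Write $(q,y)\prec(q',y')$ if $q$ is a proper prefix of $q'$, and the symbol that follows $q$ in $q'$ is at most $y$. This relation is transitive. For a multiset $X$, let $c(X)\le D+1$ be the largest size of a chain in $X$. Let $a(X)$ be the largest number of strings occurring in $X$ such that none is a prefix of another. Both functions are monotone and subadditive, and hence so is
\[
f(X)=\max\big\{c(X),\ \min\{a(X),D+1\}\big\}.
\]
While $a(X)\le D$, at most $D(D+1)$ strings occur in $X$. The insertion-only algorithm stores each of them with its largest $y$, which determines $c(X)$ and $a(X)$. Once $a(X)>D$, the answer is $D+1$ forever.

For the lower bound, write labels as $D$-digit numbers in base $b$, and let $q_j=2(b-t_j)$. The players run the expiration algorithm and pass on its memory. For every $r\in\{0,\dots,b-1\}$, player $i\le D$ inserts
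\[
\big(q_1\cdots q_{i-1},\ 2(b-r)-1+X_i[r]\big)\quad\text{with label}\quad(t_1,\dots,t_{i-1},r,b-1,\dots,b-1).
\]
The last player inserts $(q_1\cdots q_D,1)$ with label $b^D-1$, and queries $t=(t_1,\dots,t_D)$.

The active items of player $i$ are those with $r\ge t_i$, and their largest second coordinate is $q_i-1+z$. All strings are prefixes of $q_1\cdots q_D$, so $a(W_t)=1$. If $z=1$, the items with $r=t_i$ and the last item form a chain, and $f(W_t)=D+1$. If $z=0$, no two active items are comparable, and $f(W_t)=1$. Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{rem}
To make the query refer to the current time, let the items arrive at times $1,\dots,Db+1$, add $Db+1$ to all labels and to $t$, and wait until the shifted time $t$. This changes $U$ by a constant factor at most.
\end{rem}

\subsection{Interval Selection}

In interval selection the items are intervals with integer endpoints, and $f$ is the largest number of pairwise disjoint ones. This function is monotone and subadditive. Reductions from \textsc{Chain} to geometric independent sets appear in \cite{CDK19} and, for intervals in sliding windows, in \cite{AK24}. Arbitrary expirations allow $D$ nested rounds of such a reduction.

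\begin{cor}\label{cor:intervals}
Consider streams of length $\poly(U)$ with endpoints in $\{1,\dots,2U^2\}$. Interval selection can be $O(\log U/\log\log U)$-approximated under arbitrary expirations in $\polylog U$ bits. For every constant $c$, an algorithm that uses $\log^cU$ bits has ratio $\Omega_c(\log U/\log\log U)$.
\end{cor}

\begin{proof}
Cabello and P\'erez-Lantero \cite{CP17} give an insertion-only $(2+\eps)$-approximation of $f$ whose space is polynomial in $1/\eps$ and in the logarithm of the largest endpoint. Apply Theorem~\ref{thm:sub} to it with $D=\lceil\log U/\log\log U\rceil$.

For the lower bound, use the labels and the query from Theorem~\ref{thm:lower}, with different items. Let $J_1=\{1,\dots,2(2b)^D\}$. Split $J_i$ into $2b$ equal blocks, numbered from $1$, and let $J_{i+1}$ be block number $2t_i+2$. The $r$-th item of player $i$ is the union of the first $2r+2-X_i[r]$ blocks of $J_i$. The last player inserts $J_{D+1}$.

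If $z=1$, the item of player $i$ with $r=t_i$ lies in $J_i\setminus J_{i+1}$, so there are $D+1$ disjoint active intervals. If $z=0$, every active interval contains $J_{D+1}$. Hence a ratio below $D+1$ requires $b/(18D^2)$ bits. This exceeds $\log^cU$ for $D=\lfloor\log U/((c+3)\log\log U)\rfloor$ and large $U$.
\end{proof}

\section{Applications to Maximum-Matching}

\begin{thm}\label{thm:matching}
Let $\eps\in(0,\frac12]$ and $h=\lceil\log_2\log_2U\rceil$. There is a deterministic algorithm for expiration streams of edges on $n$ vertices, with weights in $\{1,\dots,\Delta\}$, that on every query $t$ reports a matching in $G_t$ of weight at least $\mu(G_t)/(2+\eps)$. It uses
\[
n\cdot2^{O(h^2/\eps)}\cdot(\log n\Delta)^{h+2}
\]
bits, and its update time and query time are polynomial in this bound.
\end{thm}

Throughout this section we set
\[
\eta=\frac1{\lceil10(2h+1)/\eps\rceil},\qquad Q=\frac n\eta,\qquad \Delta'=\frac{\Delta Q}\eta,\qquad K=\lceil\exp(3/\eta)\rceil,\qquad B=3K\big(2+\lceil\log_2\Delta'\rceil\big).
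\]
We multiply all input weights by the integer $Q/\eta$, so they lie between $Q/\eta$ and $\Delta'$. Subroutines will receive reduced weights, which are integers at most $\Delta'$ and may be negative. For a vector $y$ on the vertex set $V$, we write $y(S)=\sum_{v\in S}y(v)$ and $|y|=y(V)$.

\subsection{Certificates}

\begin{defn}
Let $G$ be a graph with integer edge weights $w$, and let $0\le\theta<\frac12$. A \emph{$\theta$-certificate} for $G$ is a pair $(H,y)$, where $H$ is a subgraph of $G$ and the \emph{potential} $y\in\mathbb Z_{\ge0}^V$ satisfies $y=0$ or $|y|\ge Q$, such that
\begin{align}
y(u)+y(v)&\ge(1-\theta)w(e)-Q&&\text{for every edge $e=uv$ of $G$},\tag{C}\\
\mu(H-S)&\ge(\tfrac12-\theta)|y|-y(S)&&\text{for every $S\subseteq V$}.\tag{P}
\end{align}
\end{defn}

The covering condition (C) bounds $\mu(G)$ from above. The packing condition (P) bounds $\mu(H)$ from below, even after later edges have taken the vertices in $S$. The term $Q$ serves only to keep the potentials integral. A certificate remains valid if $\theta$ is increased. Moreover, a pair that certifies two nested graphs also certifies every graph between them.

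The next lemma is the local-ratio principle \cite{BE85} in this language. Its important feature is that the errors of the two parts do not add up.

\begin{lem}\label{lem:compose}
Let $(H_0,y_0)$ be a $\theta$-certificate for $G$. Let $(H_1,y_1)$ be a $\theta$-certificate for a set $F$ of further edges, under the reduced weights $w'(uv)=w(uv)-y_0(u)-y_0(v)$. Then $(H_0\cup H_1,y_0+y_1)$ is a $\theta$-certificate for $G\cup F$ under $w$.
\end{lem}

\begin{proof}
Condition (C) is clear for edges of $G$. For $e=uv$ in $F$, the total potential of $u$ and $v$ is at least $y_0(u)+y_0(v)+(1-\theta)w'(e)-Q\ge(1-\theta)w(e)-Q$.

For (P), fix $S$. Choose a matching $M_1$ in $H_1-S$ with $w'(M_1)\ge(\frac12-\theta)|y_1|-y_1(S)$, and let $T$ be its set of endpoints. Choose a matching $M_0$ in $H_0-(S\cup T)$ with $w(M_0)\ge(\frac12-\theta)|y_0|-y_0(S)-y_0(T)$. Since $w(M_1)=w'(M_1)+y_0(T)$, the matching $M_0\cup M_1$ has the required weight.
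\end{proof}

Let $\omega(v)$ denote the largest weight of an edge at $v$ that an algorithm has received so far, or $0$ if no such weight is positive. The following is the algorithm of Paz and Schwartzman \cite{PS19,GW19}.

\begin{lem}\label{lem:greedy}
A deterministic insertion-only algorithm maintains an $\eta$-certificate $(H,y)$ in which $y(v)\le\omega(v)$ for all $v$, and $H$ has at most $m_0=O(n\eta^{-1}\log\Delta')$ edges.
\end{lem}

\begin{proof}
Start with $(\emptyset,0)$. Ignore an arriving edge $e=uv$ if it satisfies (C) with $\theta=\eta$. Otherwise $w(e)>0$, and its reduced weight $g=w(e)-y(u)-y(v)$ exceeds $\eta w(e)+Q$. The edge $e$, with potential $g$ on each endpoint, is a certificate for itself under the reduced weight. Add this certificate to $(H,y)$ by Lemma~\ref{lem:compose}. Each of $y(u),y(v)$ is then positive, is at most $w(e)$, and has grown by a factor of at least $1+\eta$. So every vertex has degree $O(\eta^{-1}\log\Delta')$ in $H$.
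\end{proof}

\subsection{Interpolating Between Certificates}

For a chain of nested graphs, potentials of larger graphs satisfy (C) for smaller ones, and subgraphs of smaller graphs are available in larger ones. We now show that in a long chain the two can be combined.

\begin{lem}\label{lem:interpolate}
Let $F_1\supseteq\dots\supseteq F_m$ be weighted graphs with $m>B$, and let $(H_i,y_i)$ be a $\theta$-certificate for $F_i$ with entries at most $\Delta'$, where $\theta+2\eta<\frac12$. One can compute an index $1<k<m$ and a pair $(H,y)$ that is a $(\theta+2\eta)$-certificate for both $F_{k-1}$ and $F_{k+1}$. The graph $H$ is a union of at most $K$ of the $H_i$, and $y(v)\le\max_iy_i(v)$ for all $v$.
\end{lem}

\begin{proof}
Classify the indices according to whether $|y_i|$ is zero or lies in $[Q,2Q)$, $[2Q,4Q)$, and so on. Since $|y_i|\le n\Delta'$, there are at most $2+\log_2\Delta'$ classes, so one class has at least $3K$ indices. It suffices to prove the claim for $3K$ graphs from this class, because the neighbors of a graph in the whole chain lie between its neighbors in the subchain. Renumber these graphs $1,\dots,3K$. If their potentials are zero, take $k=2$ and $(\emptyset,0)$. Otherwise, $\sigma\le|y_i|<2\sigma$ for all $i$, with some $\sigma\ge Q$.

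\emph{Choosing the index.} Define vectors $\varphi_i$, indexed by $v\in V$ and $s\in\{0,\dots,\Delta'-1\}$, by $\varphi_i(v,s)=1$ if $y_i(v)>s$, and $\varphi_i(v,s)=0$ otherwise. Then $\|\varphi_i\|_2^2=|y_i|<2\sigma$. Put $\varphi_i=0$ for all other integers $i$, and let
\[
T_k=\sum_{j=1}^K\frac{\varphi_{k-j}-\varphi_{k+j}}j .
\]
This is a convolution whose Fourier multiplier has absolute value $2\big|\sum_{j\le K}\sin(j\psi)/j\big|$ at frequency $\psi$. The partial sums of this sine series are at most $2$ in absolute value, for all $K$ and $\psi$ (see \cite{Zyg02}). By Parseval's identity,
\[
\sum_k\|T_k\|_2^2\le16\sum_i\|\varphi_i\|_2^2\le96K\sigma .
\]
Fix $k\in\{K+1,\dots,2K\}$ with $\|T_k\|_2^2\le96\sigma$. Let $Z=\sum_{j\le K}1/j\ge3/\eta$, let $\lambda_j=1/(jZ)$, and define the two averages
\[
p=\sum_{j=1}^K\lambda_j\varphi_{k-j},\qquad p'=\sum_{j=1}^K\lambda_j\varphi_{k+j}.
\]
They satisfy $\|p-p'\|_2^2=\|T_k\|_2^2/Z^2\le\frac{32}3\eta^2\sigma$. Our certificate is
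\[
H=\bigcup_{j=1}^KH_{k+j}\subseteq F_{k+1},\qquad y(v)=\Big\lceil\sum_s\max\{p'(v,s),\ p(v,s)-\eta\}\Big\rceil .
\]
Each summand lies in $[0,1]$ and vanishes for $s\ge\max_iy_i(v)$. This gives the claimed bound on $y(v)$.

\emph{Covering.} Let $e=uv$ be an edge of $F_{k-1}$, of weight $w$. We may assume that $w>0$. The edge belongs to every $F_{k-j}$. Keeping only the summands with $s<w$, we obtain
\[
y(u)+y(v)\ge\sum_j\lambda_j\big(\min\{y_{k-j}(u),w\}+\min\{y_{k-j}(v),w\}\big)-2\eta w\ge(1-\theta-2\eta)w-Q .
\]

\emph{Packing.} Let $y'=\sum_j\lambda_jy_{k+j}$, so that $y'(v)=\sum_sp'(v,s)$. Then $y\ge y'$, and hence $|y|\ge|y'|\ge\sigma\ge Q$. We use the inequality $\max\{x-\eta,0\}\le x^2/(4\eta)$, and note that rounding adds at most $n=\eta Q\le\eta\sigma$. This gives
\[
|y|-|y'|\le\frac{\|p-p'\|_2^2}{4\eta}+\eta\sigma\le\frac{11}3\eta\sigma\le4\eta|y| .
\]
For any $S$, averaging (P) over the certificates with indices $k+j$ yields
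\[
\mu(H-S)\ge(\tfrac12-\theta)|y'|-y'(S)\ge(\tfrac12-\theta-2\eta)|y|-y(S).
\]

Finally, for each $v$ the sums over $s$ involve step functions with $O(K)$ steps. They can therefore be evaluated exactly, using rationals of $O(K+\log\Delta')$ bits.
\end{proof}

A \emph{$\theta$-summary} of a chain $F_0\supseteq\dots\supseteq F_m$ is a partition of $\{0,\dots,m\}$ into intervals, together with one pair for each interval that is a $\theta$-certificate for all its graphs.

\begin{cor}\label{cor:compress}
Let $\theta+2\eta<\frac12$. A $\theta$-summary with potentials at most $\Delta'$ can be compressed into a $(\theta+2\eta)$-summary with at most $B$ intervals. Every new subgraph is a union of at most $K$ old ones, and no new potential exceeds the largest old one at the same vertex.
\end{cor}

\begin{proof}
Call the left endpoints of the intervals \emph{pivots}, and keep with each pivot its original $\theta$-certificate. While there are more than $B$ pivots, apply Lemma~\ref{lem:interpolate} to these original certificates. It returns a pivot, and a $(\theta+2\eta)$-certificate that is valid from the preceding pivot to the following one. Delete the returned pivot, and assign this certificate to the union of the two intervals that it separated. Interpolated certificates are never used as inputs, so the error does not accumulate.
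\end{proof}

\subsection{Recursion on the Labels}

Let $U_j=2^{2^j}$ and $\theta_j=(2j+1)\eta$. Note that $U_h\ge U$ and $\theta_h\le\eps/10$.

\begin{lem}\label{lem:recursion}
For every $0\le j\le h$ there is a deterministic algorithm $\A_j$, for edges with labels in $\{0,\dots,U_j-1\}$ and integer weights at most $\Delta'$, that maintains a $\theta_j$-summary of $G_0\supseteq\dots\supseteq G_{U_j-1}$. It stores $O(B)^j\cdot O(1)$ certificates. Each has at most $(K+1)^jm_0$ edges, and those in the summary satisfy $y(v)\le\omega(v)$ for all $v$.
\end{lem}

\begin{proof}
Algorithm $\A_0$ runs Lemma~\ref{lem:greedy} for each of its two thresholds. We build $\A_{j+1}$ from $\A_j$. Let $m=U_j$, and split the $m^2$ thresholds into $m$ \emph{cells}, where cell $a$ is $\{am,\dots,am+m-1\}$.

A \emph{top} copy of $\A_j$ receives every edge, with its label $\tau$ replaced by $\lfloor\tau/m\rfloor$. It thus maintains a $\theta_j$-summary of $G_0\supseteq G_m\supseteq\dots\supseteq G_{(m-1)m}$. Append to this chain the empty graph $G_{m^2}$, with certificate $(\emptyset,0)$. After each edge, compress a copy of this summary by Corollary~\ref{cor:compress}. The top copy itself is left unchanged.

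Cell $a$ is \emph{closed} if $G_{am}$ and $G_{(a+1)m}$ belong to the same interval of the compressed summary, and is \emph{open} otherwise. For a closed cell, the certificate of that interval is a $\theta_{j+1}$-certificate for every $G_t$ with $t$ in the cell. Fewer than $B$ cells are open. Initially we use a single interval with certificate $(\emptyset,0)$, so all cells are closed.

Each open cell has a \emph{base} certificate $(H_0,y_0)$ and a \emph{child} copy of $\A_j$. An edge $uv$ with weight $w$ and label $\tau$ is processed as follows.
\begin{enumerate}
\item Update the top copy and compute the new compressed summary.
\item For each cell that was open and is now closed, discard its base and its child.
\item For each cell that was closed and is now open, start a new child. Its base is the certificate that the cell had \emph{before} this edge.
\item For each open cell $a$ with $\tau\ge am$, feed the edge to its child, with weight $w-y_0(u)-y_0(v)$ and label $\min\{\tau-am,m-1\}$.
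\end{enumerate}

Consider a threshold $t=am+r$ in an open cell. The base is a $\theta_{j+1}$-certificate for the edges of $G_t$ that arrived before the child started. The child's certificate for threshold $r$ is a $\theta_j$-certificate for the remaining edges of $G_t$, under the reduced weights. By Lemma~\ref{lem:compose}, their sum is a $\theta_{j+1}$-certificate for $G_t$. Together with the certificates of the closed cells, these sums form the required summary.

A base or a compressed certificate has at most $K(K+1)^jm_0$ edges, and a child contributes at most $(K+1)^jm_0$ more. Compression preserves the bound $y(v)\le\omega(v)$. The weights that a child receives at $v$ are at most $\omega(v)-y_0(v)$, which is nonnegative, so the sums satisfy this bound too.

Suppose $\A_j$ stores at most $c_j$ certificates, including its summary. Then $\A_{j+1}$ holds $O(B)$ copies of $\A_j$, $O(B)$ bases and compressed certificates, $O(c_j)$ certificates during compression, and a summary with $O(Bc_j)$ intervals. Hence $c_{j+1}=O(Bc_j)$.
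\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
Run $\A_h$ on the scaled weights, and write $\theta=\theta_h$. On query $t$, take the certificate $(H,y)$ for $G_t$ and report a maximum-weight matching of $H$. Every input edge satisfies $Q\le\eta w(e)$ and $\eta\le\theta$, so (C) gives
\begin{equation}\label{eq:cover}
y(u)+y(v)\ge(1-2\theta)w(e)\qquad\text{for every edge $e=uv$ of $G_t$.}
\end{equation}
Summing over an optimal matching shows that $|y|\ge(1-2\theta)\mu(G_t)$. By (P) with $S=\emptyset$,
\[
\mu(H)\ge(\tfrac12-\theta)(1-2\theta)\mu(G_t)\ge(\tfrac12-2\theta)\mu(G_t)\ge\frac{\mu(G_t)}{2+\eps},
\]
where the last step uses $\theta\le\eps/10$ and $\eps\le\frac12$.

The algorithm stores $O(B)^h$ certificates. Each consists of $n$ potentials and at most $(K+1)^hm_0$ edges, of $O(\log n\Delta')$ bits each, and comes with an interval described by $O(2^h)$ bits. We have $K=2^{O(h/\eps)}$, $B=O(K\log\Delta')$ and $\log n\Delta'=O(\eta^{-1}\log n\Delta)$, which gives the stated space bound. Every operation works on the lists of intervals and never enumerates the thresholds. The time is therefore polynomial in the space bound.
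\end{proof}

\section{Applications to Minimum Vertex-Cover}

The potentials of the preceding section form an approximate fractional vertex-cover. Condition (P) lets us round it with a smaller loss than the usual factor $2$.

\begin{thm}\label{thm:vc}
Within the bounds of Theorem~\ref{thm:matching} for $\Delta=1$, a deterministic algorithm reports on every query $t$ a vertex-cover of $G_t$ whose size is at most $3+\eps$ times the minimum. If the graph is bipartite and its sides are given, the ratio is $2+\eps$.
\end{thm}

\begin{proof}
All scaled weights equal $\Delta'$. Let $(H,y)$ be the $\theta$-certificate for $G_t$, and let $z=y/\Delta'$. By Lemma~\ref{lem:recursion} the entries of $z$ lie in $[0,1]$. By \eqref{eq:cover}, $z(u)+z(v)\ge1-2\theta$ on every edge, so $R=\{v:z(v)\ge\frac12-\theta\}$ is a vertex-cover.

Let $S$ be a minimum vertex-cover of $G_t$. The graph $H-S$ has no edges, so (P) gives $(\frac12-\theta)|z|\le z(S)\le|S|$. Therefore
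\[
|R\setminus S|\le\frac{|z|-z(S)}{\frac12-\theta}\le\frac{\frac12+\theta}{(\frac12-\theta)^2}\,z(S)\le(2+O(\theta))|S|,
\]
and $|R|\le(3+O(\theta))|S|$.

In the bipartite case let $\bar z=z/(1-2\theta)$. For $\rho\in(0,1)$, take the left vertices with $\bar z(v)\ge\rho$ and the right vertices with $\bar z(v)\ge1-\rho$. This is a vertex-cover for every $\rho$, and its average size over $\rho$ is at most $|\bar z|\le(2+O(\theta))|S|$. We report the smallest of these covers. Rescaling $\eps$ by a constant completes the proof.
\end{proof}

\appendix

\section{Earlier Histogram Frameworks}

The histograms of \cite{BO07,KR22} start an instance of the insertion-only algorithm at every arrival, and delete an instance when its two neighbors have close values. They never need to recreate a deleted instance, because later items affect both neighbors alike. Under arbitrary expirations, later items may have labels between those of the two neighbors. A threshold that was dropped can then become necessary again, after its exact history has been lost.

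Splitting a dyadic interval of labels when it becomes heavy is the idea behind the q-digest \cite{SBAS04}, the splittable histograms of \cite{BT07}, and the method of \cite{TW15}. There, superadditivity limits the number of heavy intervals, and a query is answered by merging their sketches. Theorem~\ref{thm:smooth} uses the same tree, but replaces merging by copying and superadditivity by a nesting property.

Known deletion times have also been used to reduce update time. Peng and Rubinstein \cite{PR23} convert incremental algorithms into dynamic ones in that setting, but their reduction stores the active items.

\section{Proof of Theorem \ref{thm:smooth}}\label{app:smooth}

Pad the range of labels to size $2^L$, and let $\alpha=\eps/(2L)$. We first assume that every estimate of $\Lambda$ is within factor $1\pm\beta/10$ of the true value.

\paragraph{The algorithm.}
We maintain a tree of dyadic intervals $I=[a,b)$ with root $[0,2^L)$. Each node has two instances of $\Lambda$. We denote the multisets that they have processed by $X_I\subseteq Y_I$; both are initially empty at the root. A node is \emph{open} if it is not a singleton and $\Lambda(X_I)<(1-\beta/2)\Lambda(Y_I)$, and is \emph{closed} otherwise. An item with label $\tau$ is processed at a node $I=[a,b)$ as follows, starting from the root.
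\begin{enumerate}
\item Save a copy of the instance $X_I$.
\item Insert the item into $Y_I$ if $\tau\ge a$, and into $X_I$ if $\tau\ge b$.
\item If $I$ is now closed, delete its descendants.
\item If $I$ is now open and has no children, create its two halves as children. Initialize all four of their instances to the saved copy.
\item If $I$ is open, process the item at both children.
\end{enumerate}
On query $t$, find the deepest node $I$ that contains $t$. Report $\Lambda(Y_I)$ if $I$ is a singleton, and $\Lambda(X_I)$ otherwise.

By the accuracy of $\Lambda$, an open node satisfies $f(X_I)<(1-\beta/4)f(Y_I)$. A closed node that is not a singleton satisfies $f(X_I)\ge(1-\beta)f(Y_I)$.

\paragraph{The contents of an instance.}
Let $I_0\supset\dots\supset I_k=I$ be the path from the root to an existing node, with $I_j=[a_j,b_j)$. The steps at which these nodes were created divide the stream into segments $0,\dots,k$, some possibly empty. Segment $j$ begins with the item at which $I_j$ was created, and segment $0$ begins with the first item. Let $P_j^-$ and $P_j^+$ be the items of segment $j$ with label at least $b_j$ and at least $a_j$, respectively. By construction,
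\begin{equation}\label{eq:contents}
X_I=P_0^-+\dots+P_k^-,\qquad Y_I=P_0^-+\dots+P_{k-1}^-+P_k^+ .
\end{equation}

\paragraph{Space.}
Suppose $I$ and $I'$ are disjoint existing nodes, with $I$ on the left. We claim that $Y_{I'}\subseteq X_I$. Let $c$ be the midpoint of their lowest common ancestor. The two children of that ancestor were created at the same step, and by \eqref{eq:contents} the multisets $X_I$ and $Y_{I'}$ agree on all earlier items. From that step on, $X_I$ contains every item with label at least $c$, while $Y_{I'}$ contains only such items. This proves the claim.

Hence, if $I$ and $I'$ are open nodes of the same depth, with $I$ on the left, then
\[
1\le f(Y_{I'})\le f(X_I)<(1-\beta/4)f(Y_I).
\]
So each depth has $O(\beta^{-1}\log M)$ open nodes, and the tree has $O(\beta^{-1}L\log M)$ nodes. During an update every node belongs to the old tree or to the new one, so the same bound holds then.

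\paragraph{Accuracy.}
Consider the path to the deepest node containing $t$. Let $P_j$ be the items of segment $j$ with label at least $t$, so that $P_j^-\subseteq P_j\subseteq P_j^+$. Define
\[
Z_j=P_0^-+\dots+P_{j-1}^-+P_j+\dots+P_k\qquad(0\le j\le k+1).
\]
Then $Z_0=W_t$, and every $Z_j$ is contained in $W_t$.

Suppose $I_j$ is not a singleton. At the end of segment $j$ it was closed, unless that segment is empty. In both cases,
\[
f(P_0^-+\dots+P_j^-)\ge(1-\beta)\,f(P_0^-+\dots+P_{j-1}^-+P_j^+).
\]
Add $P_{j+1}+\dots+P_k$ to both multisets. Smoothness, followed by monotonicity, gives $f(Z_{j+1})\ge(1-\alpha)f(Z_j)$.

The reported instance has processed $Z_k$ if $I_k$ is a singleton, and $Z_{k+1}$ otherwise. At most $L$ nodes on the path are not singletons. The value of this multiset therefore lies between $(1-\alpha)^Lf(W_t)\ge(1-\eps/2)f(W_t)$ and $f(W_t)$. Since $\beta\le\eps$, the estimate is within factor $1\pm\eps$.

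\paragraph{Randomness.}
The input of an instance depends on earlier estimates, and copies share their earlier coins. However, by \eqref{eq:contents}, this input is determined by a short description: a node, the creation steps along its path, the choice of $X$ or $Y$, and the current step. There are at most $2^{L+2}N^{L+1}$ descriptions.

Imagine running $\Lambda$ in advance for all descriptions, sharing coins along common copying histories and using fresh coins elsewhere. Each of these runs is an ordinary execution on a fixed stream, and the actual algorithm only selects among them. Replace $\Lambda$ by the median of $O(L\log N+\log\delta^{-1})$ independent copies. By a union bound, all these runs are accurate with probability at least $1-\delta$, which is the assumption made above. We abort if the tree exceeds its size bound, which cannot happen on this event. Multiplying the number of nodes by the space per node proves the theorem. \qed

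\end{document}
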